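\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\intx}{\mathring X}
\newcommand{\p}{\partial}
\newcommand{\ff}{\mathrm{ff}}
\newcommand{\diag}{\mathrm{Diag}}
\newcommand{\La}{\Lambda}
\newcommand{\bLa}{\overline{\Lambda}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ha}{\tfrac12}
\newcommand{\jt}{\langle\theta\rangle}

\begin{document}
\title[Extending the scattering relation]{A Short Proof of the Extension Theorem for the Scattering Relation on Asymptotically Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of S\'a Barreto and Wang that the flow-out of the diagonal on an asymptotically hyperbolic manifold extends smoothly to the boundary of the $0$-double space. The non-trapping hypothesis is not needed. We deduce the asymptotics of the distance function in the geodesically convex case, and show that they fail exactly at pairs of boundary conjugate points.
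\end{abstract}
\maketitle

\section{Introduction}

The model for the spaces in this paper is the Poincar\'e ball, whose metric $4\,dz^2/(1-|z|^2)^2$ is a smooth metric on the closed ball divided by the square of a boundary defining function. In general, let $X$ be a compact connected manifold with boundary, of dimension $n+1$, with interior $\intx$ and boundary defining function $x$. We call $(\intx,g)$ an asymptotically hyperbolic manifold (AHM) if $\bar g=x^2g$ is a smooth Riemannian metric on $X$ and $|dx|_{\bar g}=1$ on $\p X$. Such a metric is complete and its curvature tends to $-1$ at $\p X$ \cite{MM}. By \cite{Gr,JS} we may choose $x$ so that
\begin{equation}\label{prod}
g=\frac{dx^2+h(x,y,dy)}{x^2}\quad\text{on a collar }[0,\eps]_x\times\p X_y .
\end{equation}

The scattering relation pairs the data with which a geodesic arrives from infinity with the data with which it leaves, and the sojourn time is its renormalized length. These notions go back to Guillemin \cite{Gu}. On a non-trapping AHM, S\'a Barreto and Wunsch \cite{SWu} treated geodesics with one end at infinity. Melrose, S\'a Barreto and Vasy \cite{MSV} treated both ends for small perturbations of hyperbolic space. The general non-trapping case is due to S\'a Barreto and Wang \cite{SW}, and Chen and Hassell \cite{CH} independently proved a version without the time variable. Applications to the resolvent and the scattering operator are in \cite{CH,SW2,W}.

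The object to be extended lies in $T^*(\R_t\times\intx\times\intx)$, whose points we write as $(t,\tau,z,\zeta_L,z',\zeta_R)$. It is the conic Lagrangian $\tilde\La$ swept out from
\[
\{t=0,\ z=z',\ \zeta_L=-\zeta_R,\ |\zeta_L|_g^2=\tau^2\neq0\}
\]
by the Hamilton flow of $\ha(\tau^2-|\zeta_L|_g^2)$, in both directions.

Let $\beta_0:M=X\times_0X\to X\times X$ be the blow-up of the boundary of the diagonal \cite{MM}. Near the new face it amounts to polar coordinates in $(x,x',y-y')$. The compact manifold with corners $M$ has three boundary hypersurfaces: the front face $\ff$, with a defining function $\rho$, and the left and right faces $L$ and $R$, with defining functions $\rho_L=x/\rho$ and $\rho_R=x'/\rho$. The lifted diagonal $\diag_0$ is disjoint from $L\cup R$. Over the interior of $M$ put
\[
\phi=\log\rho_L+\log\rho_R,\qquad s=t+\phi,\qquad \beta_1(s,m)=(s-\phi(m),\beta_0(m)),
\]
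and let $\sigma$ be dual to $s$. Other defining functions of $L$ and $R$ change $\phi$ by a smooth function on $M$, which does not affect the results below.

Call a subset of a manifold with corners \emph{neat} if it is closed and, near each of its points, is given in some chart $[0,\infty)^k\times\R^l$ by the vanishing of some of the last $l$ coordinates. A neat subset is an embedded submanifold with corners, transversal to every face, and is the closure of its interior part.

\begin{theorem}\label{soj}
Let $(\intx,g)$ be any AHM.
\begin{enumerate}
\item[(i)] The closure of $\beta_1^*\tilde\La$ in $T^*(\R_s\times M)\cap\{\sigma\ne0\}$ is a neat conic Lagrangian submanifold.
\item[(ii)] The function $s$ is proper on the part of this closure where $|\sigma|=1$.
\end{enumerate}
\end{theorem}

Part (i) contains Theorem 1.1 of \cite{SW}. That theorem assumes non-trapping and concerns the half $\tau t\ge0$ of $\tilde\La$, which is cut out along a smooth hypersurface lying over $\diag_0$. Part (ii) says that nothing escapes along the fibers. It shows that the closure has no nonzero limit points with $\sigma=0$, and that geodesics going to infinity do have limits in it (Proposition \ref{limits}).

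The variable $s$, and the device of dividing the symbol by $\rho_L$, are taken from \cite{SW}, where they are traced to \cite{SWu,MSV}. The proof in \cite{SW} computes the divided symbols in four coordinate regions, follows their flows out to the boundary, and straightens the two flows simultaneously at the corner. We replace the regional computations by one identity, \eqref{q} below. We also reverse the direction of the argument. Away from $L\cup R$ the flow-out is a graph over the time axis, so it is closed and embedded for trivial reasons. Near a face, a closed submanifold tangent to a transversal vector field is a product. So we can cross $L$, and then $R$, without following any geodesic to infinity and without comparing the two flows. This is why trapping plays no role.

The application in \cite{SW} concerns the distance function $r$ of a \emph{geodesically convex} AHM, that is, one on which every exponential map is a diffeomorphism. Following \cite{GGSU}, call $y,y'\in\p X$ \emph{boundary conjugate} if some geodesic from $y'$ to $y$ carries a nonzero Jacobi field whose $g$-length tends to zero at both ends. Let $\mathcal C$ be the set of such pairs $(y,y')$.

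\begin{theorem}\label{main}
Let $(\intx,g)$ be a geodesically convex AHM, and define $F$ by
\[
\beta_0^*r=-\log\rho_L-\log\rho_R+F .
\]
Then $\mathcal C\subset(L\cap R)\setminus\ff$, and $F$ extends smoothly to a neighborhood of $m\in M\setminus\diag_0$ if and only if $m\notin\mathcal C$. In particular, $F\in C^\infty(M\setminus\diag_0)$ if and only if there are no boundary conjugate points.
\end{theorem}

In nonpositive curvature the squared length of a Jacobi field is convex, so $\mathcal C$ is empty for Cartan--Hadamard AHM. Theorem 1.2 of \cite{SW} asserts $F\in C^\infty(M\setminus\diag_0)$ for every geodesically convex AHM, and \emph{in that generality it is false}. Indeed, Eptaminitakis and Graham \cite[Theorem 1]{EG} construct smooth AHM with boundary conjugate points but no interior conjugate points. Their examples are metrics on $\R^{n+1}$, so they are geodesically convex by Hadamard's theorem, and Theorem \ref{main} applies to them. When $\mathcal C$ is empty, the smoothness of $F$ is known: see \cite{CH,SW} near $\ff$, and Graham, Guillarmou, Stefanov and Uhlmann \cite{GGSU} away from $\ff$. Our proof does not use these results.

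We will need one example. In the half-space model of hyperbolic space, the distance $r_0$ satisfies $\rho_L\rho_R\cosh r_0=k$, where $k=(x^2+x'^2+|y-y'|^2)/2\rho^2$ is smooth on the blown-up space. Hence $F_0=r_0+\phi$ is given by
\begin{equation}\label{F0}
F_0=\log\Big(k+\sqrt{k^2-\rho_L^2\rho_R^2}\Big).
\end{equation}
This is smooth away from $\diag_0$, because $k-\rho_L\rho_R=|z-z'|^2/2\rho^2$ is positive there.

\section{The flow-out, the scattering relation and sojourn times}

Since $\tilde\La$ is invariant under multiplication of covectors by nonzero real numbers, it suffices to study its slice $\La$ at $\tau=-1$. Put $\zeta=(\zeta_L,\zeta_R)$ and $p=\ha|\zeta_L|_g^2$, and let $\Sigma$ be the part of the conormal bundle of the diagonal of $\intx\times\intx$ where $p=\ha$. Then
\begin{equation}\label{La}
\La=\{(t,\exp(tH_p)\nu):\ t\in\R,\ \nu\in\Sigma\}.
\end{equation}
Equivalently, $\La$ consists of the points
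\[
\la_\gamma(t_1,t_2)=\big(t_1-t_2;\ \gamma(t_1),\dot\gamma(t_1)^\flat;\ \gamma(t_2),-\dot\gamma(t_2)^\flat\big),
\]
where $\gamma$ is a unit speed geodesic. Reversing $\gamma$ shows that $\La$ is symmetric in the two factors.

Since $-dt+\zeta=-ds+(\zeta+d\phi)$, pulling back by $\beta_1$ is the substitution
\[
s=t+\phi,\qquad\theta=\zeta+d\phi .
\]
We use $(s,\theta)$ to regard $\La$ as a subset of $P=\R_s\times T^*M$. Let $\bLa$ be its closure in $P$, and let $\pi:P\to M$ be the projection. The faces of $P$ are named after those of $M$. The first variation of arc length gives $dt=\zeta$ on $\La$, where $\zeta$ is read as the tautological one-form. Equivalently,
\begin{equation}\label{leg}
ds=\theta\quad\text{on }\La .
\end{equation}
The Lagrangian property passes to the closure by continuity, so Theorem \ref{soj}(i) is the statement that $\bLa$ is neat.

\begin{lemma}\label{field}
There is a smooth vector field $Z_L$ on $P$ which is tangent to $R$ and $\ff$, satisfies $Z_L\rho_L=-1$ on $L$, and equals $\rho_L^{-1}(\p_t+H_p)$ on $\La$. In particular it is tangent to $\La$. Exchanging the factors gives a field $Z_R$ with the corresponding properties.
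\end{lemma}

\begin{proof}
Choose finitely many smooth vector fields $E_j$ on $X$ with $|\alpha|_{\bar g}^2=\sum_j\alpha(E_j)^2$ for all covectors $\alpha$. (Multiply local orthonormal frames by cutoffs whose squares sum to $1$.) Let them act on the left factor. In polar coordinates a coordinate vector field is homogeneous of degree $-1$ or $0$, so $W_j=\rho E_j$ lifts to a smooth field on $M$ tangent to $\ff$. Thus $a_j=W_j\rho/\rho$ and $e_j=E_jx$ are smooth on $M$, and
\begin{equation}\label{W}
W_j\rho=a_j\rho,\qquad W_j\rho_R=-a_j\rho_R,\qquad W_j\rho_L=e_j-a_j\rho_L .
\end{equation}
Put $V_j=xE_j=\rho_LW_j$ and $u_j=\zeta(V_j)$, so that $p=\ha|u|^2$. By \eqref{W}, $V_j\phi=e_j-2\rho_La_j$. Hence
\[
u=\rho_Lb-e,\qquad\text{where } b_j=\theta(W_j)+2a_j .
\]
Since $|e|^2=|dx|^2_{\bar g}$ equals $1$ on $L$, we have $\ha(|e|^2-1)=\rho_Lc$ with $c\in C^\infty(M)$. Therefore
\begin{equation}\label{q}
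p-\ha=\rho_Lq,\qquad q=c-e\cdot b+\ha\rho_L|b|^2\in C^\infty(P).
\end{equation}
The Hamilton field $H_q$ projects to $\sum u_jW_j$ on $M$. Define
\[
Z_L=H_q+\sum_ju_j\theta(W_j)\,\p_s .
\]
By \eqref{W} it is tangent to $R$ and $\ff$. On $L$ we have $u=-e$, so $Z_L\rho_L=-|e|^2=-1$.

Finally, $\zeta\mapsto\zeta+d\phi$ is symplectic and $q=0$ on $\La$, so $H_p=\rho_LH_q$ there. Also $(\p_t+H_p)s=\sum u_j\theta(V_j)$ on $\La$, by \eqref{leg}. Thus $\p_t+H_p=\rho_LZ_L$ on $\La$.
\end{proof}

\begin{lemma}\label{box}
Let $H$ be a boundary hypersurface of a manifold with corners $Q$. Let $Z$ be a smooth vector field on $Q$, transversal to $H$ and tangent to the other boundary hypersurfaces. If $A$ is neat in $Q\setminus H$ and $Z$ is tangent to $A$, then the closure of $A$ is neat in $Q$.
\end{lemma}

\begin{proof}
The flow of $\pm Z$ identifies a neighborhood of a given point of $H$ with $[0,\delta)_\ell\times\Omega$, where $\Omega$ is open in $H$ and $Z=\pm\p_\ell$. In $\ell>0$ the submanifold $A$ is closed and tangent to $\p_\ell$, so it is a union of flow lines: it equals $(0,\delta)\times A_0$. The transversal slice $A_0$ is neat in $\Omega$, and the closure of $A$ is $[0,\delta)\times A_0$.
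\end{proof}

\begin{proof}[Proof of Theorem \ref{soj}(i)]
On $P'=P\setminus(L\cup R)$ the function $\phi$ is smooth, so we may use $(t,\zeta)$ in place of $(s,\theta)$. The function $p=\ha\sum\zeta(V_j)^2$ is smooth on $T^*M$, and $H_p=\sum u_j\tilde V_j$, where $\tilde V_j$ is the cotangent lift of $V_j$. The $V_j$ are tangent to all faces of the compact manifold $M$, their lifts are linear in the fibers, and $|u|$ is constant along $H_p$. So the flow of $H_p$ is complete and preserves each face. Consequently
\[
\Phi(t,\nu)=(t,\exp(tH_p)\nu)
\]
is a diffeomorphism of $P'$.

Near $\diag_0\cap\ff$ we have the projective coordinates
\begin{equation}\label{proj}
w=x/x',\quad Y=(y-y')/x',\quad x',\quad y',
\end{equation}
in which $\diag_0=\{w=1,\ Y=0\}$, $x\p_x=w\p_w$ and $x\p_y=w\p_Y$. Thus $\diag_0$ is neat, and $p$ is positive definite on its conormal bundle, up to $\ff$. The closure $\overline\Sigma$ is the sphere bundle $\{p=\ha\}$ of this conormal bundle, so it is compact and neat. By \eqref{La},
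\begin{equation}\label{graph}
\bLa\cap P'=\Phi(\R\times\overline\Sigma),
\end{equation}
which is neat in $P'$.

By continuity $Z_L$ is tangent to $\bLa\cap P'$, so Lemma \ref{box} shows that $\bLa\setminus R$ is neat in $P\setminus R$. By continuity $Z_R$ is tangent to $\bLa\setminus R$, so Lemma \ref{box} shows that $\bLa$ is neat in $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{soj}(ii)]
By \eqref{graph}, the part of $\La$ with $|t|\le T$ is relatively compact in $P$ for every $T$. If $t\le0$ and $s$ is bounded, then $t=s-\phi$ is bounded, because $\phi$ is bounded above. It therefore suffices to prove the following on $\La_+=\La\cap\{t\ge0\}$:
\begin{equation}\label{claim}
s\text{ is bounded below, and $\theta$ is bounded on each set }\{s\le S\}.
\end{equation}
Fix a metric on $M$ and put $\jt=(1+|\theta|^2)^{1/2}$. Below, $C$ denotes positive constants depending only on the fixed choices.

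On $\La$ we have $|u|=1$ and $q=0$. Hence
\[
\rho_L|b|\le C,\qquad e\cdot b=\ha\rho_L|b|^2+c\ge-C,\qquad u\cdot b=\ha\rho_L|b|^2-c\ge-C .
\]
So $Z_Ls=u\cdot b-2u\cdot a\ge-C$, and the field $N_L=\sum e_jW_j$ satisfies $\theta(N_L)=e\cdot b-2e\cdot a\ge-C$.

If $U$ is a smooth vector field on $M$, its cotangent lift $\tilde U$ maps $b_j$ to an affine function of $\theta$. So \eqref{q} gives, on $\La$,
\[
Z_L\,\theta(U)=-\tilde Uq=-\ha|b|^2\,U\rho_L+O(\jt).
\]
If $U$ is tangent to $L$, this is $O(\jt)$, since $\rho_L|b|^2\le C|b|$. For $U=N_L$ we have $N_L\rho_L=1+O(\rho_L)$, and therefore
\[
Z_L\big(\theta(N_L)^2\big)=-|b|^2\theta(N_L)+O(\jt^2)\le C\jt^2 .
\]
Define $N_R$ symmetrically; it is tangent to $L$. Choose finitely many fields $U_i$, tangent to both $L$ and $R$, which together with $N_L$ and $N_R$ span $TM$. Then
\[
G=1+\theta(N_L)^2+\theta(N_R)^2+\sum_i\theta(U_i)^2
\]
is comparable to $\jt^2$, and $Z_L\log G\le C$ on $\La$. The same bounds hold for $Z_R$.

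Now let $Z=\mu(Z_L+Z_R)$, where
\[
\mu=\frac{\rho_L\rho_R}{\rho_L+\rho_R}\le\sqrt{\rho_L\rho_R}=e^{(s-t)/2}.
\]
On $\La$ we have $Zt=1$, and the backward flow of $Z$ shrinks a geodesic segment from both ends. So each point of $\La_+$ is the endpoint of an integral curve in $\La_+$ parametrized by $t\in[0,T]$. Along this curve,
\[
s'\ge-Ce^{(s-t)/2},\qquad(\log G)'\le Ce^{(s-t)/2}.
\]
The first inequality integrates to
\[
e^{-s(T)/2}\le e^{-s(t)/2}+Ce^{-t/2},\qquad 0\le t\le T .
\]
Taking $t=0$ bounds $s(T)$ from below. If $s(T)\le S$, it also gives $t_0\ge0$, depending only on $S$, such that $e^{s(t)/2}\le2e^{S/2}$ for $t_0\le t\le T$. The second inequality then bounds the growth of $\log G$ on $[t_0,T]$, independently of $T$. On $\La\cap\{0\le t\le t_0\}$ the function $G$ is bounded by relative compactness. This proves \eqref{claim}.
\end{proof}

As in \cite{SW}, the \emph{scattering relation} is $\mathrm{SR}=\bLa\cap\pi^{-1}(L\cap R)$. By Theorem \ref{soj} it is a smooth manifold whose boundary lies over $\ff$, and $s$ is a smooth proper function on it. The \emph{sojourn time} is $t+\log x+\log x'=s+2\log\rho$.

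To relate these to geodesics, let $\la\in\bLa$ lie over $m\in(L\cup R)\setminus\ff$. We may take $\rho=1$ near $m$. Then $Z_L$ involves only the left variables and $\p_s$, and $Z_R$ only the right variables and $\p_s$, so they commute. On $\La$ they act on $\la_\gamma(t_1,t_2)$ as $x^{-1}\p_{t_1}$ and $-x'^{-1}\p_{t_2}$. For small $\ell,\ell'>0$, the points
\begin{equation}\label{leaf}
\exp(-\ell Z_L-\ell'Z_R)\la\in\La
\end{equation}
therefore belong to a single oriented geodesic, which depends smoothly on $\la$. We call it \emph{the geodesic of $\la$}. Its two ends are, by definition, the components $z$ and $z'$ of $m$.

\begin{prop}\label{limits}
Let $\gamma$ be a unit speed geodesic that leaves every compact subset of $\intx$ as $t\to\pm\infty$. Then $y=\gamma(+\infty)$ and $y'=\gamma(-\infty)$ exist in $\p X$. Let $t_1\to+\infty$ and $t_2\to-\infty$. If $y\ne y'$, then $\la_\gamma(t_1,t_2)$ converges to a point of $\mathrm{SR}$ whose geodesic is $\gamma$. If $y=y'$, then $s(\la_\gamma(t_1,t_2))\to+\infty$.
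\end{prop}

\begin{proof}
The conformal transformation rule for the Hessian gives
\[
\nabla_g^2(1/x)=x^{-1}|dx|_{\bar g}^2\,g-x^{-2}\nabla_{\bar g}^2x .
\]
So $f=1/x(\gamma(t))$ satisfies $f''=f+O(1)$, and thus $f=Ae^t+Be^{-t}+O(1)$. Since $f\to\infty$ at both ends, $A,B>0$. It follows that $\gamma$ has finite $\bar g$-length, so $y$ and $y'$ exist, and that $s+2\log\rho\to-\log(AB)$.

If $y=y'$, then $\rho\to0$ and $s\to+\infty$. Otherwise $s$ converges, and Theorem \ref{soj}(ii) gives a limit point $\la\in\mathrm{SR}$. Starting from a point $\la_\gamma(t_1,t_2)$ close to $\la$, the flows of $Z_L$ and $Z_R$ reach $L$ and $R$ in a short time, so they stay close to $\la$. Since they sweep out all larger $t_1$ and all smaller $t_2$, the whole family converges to $\la$, and $\gamma$ is the geodesic of $\la$.
\end{proof}

\section{The distance function near the boundary}

Assume now that $(\intx,g)$ is geodesically convex. Then all geodesics are minimizing, so none is trapped. Over the interior of $M\setminus\diag_0$,
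\begin{equation}\label{jet}
\La_+=\{s=F,\ \theta=dF\}.
\end{equation}
Let $\bLa_+$ be the closure of $\La_+$. It agrees with $\bLa$ near points of $L\cup R$, where $t=s-\phi$ is large. Theorem \ref{soj} makes $s$ a smooth function on $\bLa_+$. To conclude that it is a smooth function on $M$, we must show that the projection stays nonsingular at the boundary. This is where boundary conjugate points enter. Call $\la\in\bLa_+$ \emph{regular} if $d\pi$ is injective on $T_\la\bLa$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: reduction to regularity.} First, $F$ is bounded above. Near $\ff$, the function $\rho$ is comparable to $\delta=x+x'+d_{h(0)}(y,y')$. In the collar \eqref{prod}, go vertically from $z$ to height $\delta$, then across, then down to $z'$. This path shows that $r\le\log(\delta/x)+\log(\delta/x')+C$. Away from $\ff$, joining both points to the compact set $\{x\ge\eps\}$ gives $r\le-\log x-\log x'+C$.

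By \eqref{claim}, $\bLa_+$ is therefore compact, so it projects onto $M$. By Proposition \ref{limits}, every geodesic has distinct endpoints, so $\mathcal C\subset(L\cap R)\setminus\ff$.

Let $m\notin\diag_0$. If some point over $m$ is regular, then neatness and the inverse function theorem give a smooth section of $\bLa_+$ near $m$. By \eqref{jet}, its $s$-component extends $F$. Conversely, if $F$ is smooth near $m$, then \eqref{jet} describes $\bLa_+$ near $m$, and every point over $m$ is regular. It remains to find the regular points over $\p M$.

\smallskip
\emph{Step 2: points over $\ff\setminus\diag_0$ are regular.} In the coordinates \eqref{proj}, $H_p$ fixes $(x',y')$. At $x'=0$ it induces the geodesic flow of the hyperbolic metric
\[
w^{-2}\big(dw^2+h(0,y',dY)\big).
\]
By \eqref{graph}, over $\ff\setminus(L\cup R\cup\diag_0)$ the projection of $\bLa_+$ is thus the family of hyperbolic exponential maps at $(w,Y)=(1,0)$. So it is a diffeomorphism there, and $s=F_0$, where $F_0$ is the restriction of \eqref{F0} to $\ff$, with $|y-y'|$ measured by $h(0,y')$. By \eqref{leg},
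\begin{equation}\label{onff}
\theta|_{T\ff}=dF_0 .
\end{equation}
Since $\bLa$ is neat and $F_0\in C^\infty(\ff\setminus\diag_0)$, this holds by continuity at every point $\la\in\bLa_+$ over $\ff\setminus\diag_0$.

Suppose $v\in T_\la\bLa$ and $d\pi(v)=0$. By \eqref{leg}, $ds(v)=0$, so $v$ is tangent to a fiber of $T^*M$ and is identified with a covector $\alpha\in T_m^*M$. Differentiating \eqref{onff} along $v$ shows that $\alpha$ is a multiple of $d\rho$. On the other hand $d\theta=0$ on $\bLa$, so $\alpha$ annihilates $d\pi(T_\la\bLa)$, which is transversal to $\ff$. Hence $v=0$.

\smallskip
\emph{Step 3: points over $(L\cup R)\setminus\ff$.} Let $\la$ be such a point, with geodesic $\gamma$, and take $\rho=1$ near $\pi(\la)$. Each $v\in T_\la\bLa$ gives an infinitesimal variation of $\gamma$, hence a normal Jacobi field $J_v$. The map $v\mapsto J_v$ is onto, with kernel spanned by $Z_L$ and $Z_R$. This is clear at points of $\La$, and the flows in \eqref{leaf} transport it to $\la$.

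Say that $J_v$ \emph{vanishes at} the end $z$ if $J_v=0$ at $z\in\intx$, or if $|J_v|_g\to0$ at $z\in\p X$. We claim that
\begin{equation}\label{end}
J_v\text{ vanishes at }z\quad\Longleftrightarrow\quad dz(v)\in\R\,dz(Z_L).
\end{equation}
For $z\in\intx$ this holds because $J_v(z)$ is the normal component of $dz(v)$.

Let $z\in\p X$. Adding multiples of $Z_L$ and $Z_R$ to $v$ changes neither side of \eqref{end}. So we may assume that $v$ is the velocity of a curve $\la_\kappa$ in $\bLa$ that stays in the faces containing $\la$. Then
\[
\Gamma(\kappa,\ell)=z\big(\exp(-\ell Z_L)\la_\kappa\big)
\]
is smooth up to $\ell=0$, and for each $\kappa$ it traces the geodesic of $\la_\kappa$. Moreover, $\p_\ell\Gamma(\kappa,0)$ is the inward $\bar g$-unit normal at $\Gamma(\kappa,0)\in\p X$. The field $J_v$ is the component of $\p_\kappa\Gamma(0,\ell)$ normal to $\gamma$. Note that $|\cdot|_g=x^{-1}|\cdot|_{\bar g}$, $x\sim\ell$ and $|dt|=d\ell/x$.

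If $dz(v)\ne0$, this vector is tangent to $\p X$, hence orthogonal to $\gamma$, and $|J_v|_g\to\infty$. If $dz(v)=0$, then $\p_\kappa\Gamma(0,\ell)=O(\ell^2)$ and $|J_v|_g=O(\ell)$. This proves \eqref{end}. It also shows that a Jacobi field vanishing at a boundary end is square integrable there.

The same argument applies at $z'$. Since $dz(Z_L)$ and $dz'(Z_R)$ are nonzero, while $dz(Z_R)$ and $dz'(Z_L)$ are zero, we conclude that \emph{$\la$ is regular if and only if no nonzero normal Jacobi field along $\gamma$ vanishes at both $z$ and $z'$.}

\smallskip
\emph{Step 4: conclusion.} Suppose that one end is in $\intx$, say $z'=\gamma(0)$, and that $J$ vanishes at both ends. Then $J=0$. This is known (see \cite{Eb} and the introduction of \cite{EG}), and we recall a proof. In a parallel frame $J''+KJ=0$, with $K$ bounded and symmetric. As $J\in L^2(0,\infty)$, also $J\in H^2(0,\infty)$. Since there are no conjugate points, the index form
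\[
I(\xi)=\int_\R\big(|\xi'|^2-\langle K\xi,\xi\rangle\big)\,dt
\]
is nonnegative on compactly supported fields, hence on $H^1(\R)$. Extend $J|_{[0,\infty)}$ by zero to $\hat J\in H^1(\R)$. Integration by parts gives $I(\hat J)=0$. So $\hat J$ minimizes $I$ and solves the Jacobi equation on all of $\R$, which forces $\hat J=0$.

Thus every point over $\p M\setminus(\diag_0\cup\mathcal C)$ is regular. If $m\in\mathcal C$, take a geodesic along which the two points are conjugate. The Jacobi field in question is normal, since its tangential part is affine in $t$ and tends to zero. Proposition \ref{limits} gives a point over $m$ with this geodesic, and by Step 3 it is not regular. The theorem now follows from Step 1.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CH} X. Chen and A. Hassell, \emph{Resolvent and spectral measure on non-trapping asymptotically hyperbolic manifolds I: Resolvent construction at high energy}, Comm. Partial Differential Equations 41 (2016); arXiv:1410.6881.

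\bibitem{Eb} P. Eberlein, \emph{When is a geodesic flow of Anosov type? I}, J. Differential Geometry 8 (1973), 437--463.

\bibitem{EG} N. Eptaminitakis and C. R. Graham, \emph{Asymptotically hyperbolic manifolds with boundary conjugate points but no interior conjugate points}, J. Geom. Anal. 31 (2021); arXiv:1912.04856.

\bibitem{Gr} C. R. Graham, \emph{Volume and area renormalizations for conformally compact Einstein metrics}, Rend. Circ. Mat. Palermo (2) Suppl. 63 (2000), 31--42.

\bibitem{GGSU} C. R. Graham, C. Guillarmou, P. Stefanov and G. Uhlmann, \emph{X-ray transform and boundary rigidity for asymptotically hyperbolic manifolds}, Ann. Inst. Fourier 69 (2019); arXiv:1709.05053.

\bibitem{Gu} V. Guillemin, \emph{Sojourn times and asymptotic properties of the scattering matrix}, Publ. Res. Inst. Math. Sci. 12 (1976/77), supplement, 69--88.

\bibitem{JS} M. Joshi and A. S\'a Barreto, \emph{Inverse scattering on asymptotically hyperbolic manifolds}, Acta Math. 184 (2000), 41--86.

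\bibitem{MM} R. Mazzeo and R. Melrose, \emph{Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature}, J. Funct. Anal. 75 (1987), 260--310.

\bibitem{MSV} R. Melrose, A. S\'a Barreto and A. Vasy, \emph{Analytic continuation and semiclassical resolvent estimates on asymptotically hyperbolic spaces}, Comm. Partial Differential Equations 39 (2014); arXiv:1103.3507.

\bibitem{SW} A. S\'a Barreto and Y. Wang, \emph{The scattering relation on asymptotically hyperbolic manifolds}, arXiv:1410.6842 (2014).

\bibitem{SW2} A. S\'a Barreto and Y. Wang, \emph{The scattering operator on asymptotically hyperbolic manifolds}, J. Spectr. Theory 9 (2019), 269--313.

\bibitem{SWu} A. S\'a Barreto and J. Wunsch, \emph{The radiation field is a Fourier integral operator}, Ann. Inst. Fourier 55 (2005); arXiv:math/0310274.

\bibitem{W} Y. Wang, \emph{Resolvent and radiation fields on non-trapping asymptotically hyperbolic manifolds}, arXiv:1410.6936 (2014).

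\end{thebibliography}
\end{document}
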